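# All densities of states of periodic spin-½ XX chains in a random Lorentzian field

Claude

*Autonomous unpublished manuscript*

**Abstract.** We find all random-averaged densities of states of periodic spin-½ XX chains in a Lorentzian transverse field, for every period p. Each of them is produced exactly by a chain with only one random site per period. The fields and susceptibilities at the p−1 commensurate magnetizations may be prescribed at will, and together with three averages of the parameters they fix the thermodynamics. The classification extends to correlated bond disorder and to hopping of any finite range.

---

The spin-½ XX chain is equivalent to free fermions,¹ and Lloyd showed that the Green function of such fermions can be averaged exactly over Lorentzian site energies.² This gave the thermodynamics of the uniform chain in a Lorentzian field.³ Derzhko⁴ added a periodic modulation and found the density of states for non-random chains of periods 3 and 4 and for the random chain of period 2. Later work treated longer non-random periods, still with period 2 in the random case.⁵ Lorentzian couplings correlated with the fields were solved in Ref. 6. These papers start from a given chain. They leave open which densities of states can occur, and whether the thermodynamics determines the disorder. We shall answer both questions for every period.

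Several related inverse problems have been solved. The spectra of Hermitian periodic chains are classical,⁷ and periodic band matrices with coprime period and range correspond to algebraic curves.⁸ A finite open chain with one absorbing end site can have any spectrum in the corresponding half-plane,⁹ a consequence of the Hermite–Biehler theorem.¹⁰ This reconstruction has been carried over to a class of non-Hermitian cyclic tridiagonal matrices.¹¹ For arbitrary complex periodic potentials, only the leading coefficient of the discriminant is constrained.¹² An averaged Lorentzian chain lies between the Hermitian and the general complex case, since its imaginary part is nonnegative but may occupy every site. To our knowledge its spectra have not been characterized. Our construction adapts the filtration by pole order of Ref. 8, and the use of positive moment matrices to represent real-rooted polynomials as determinants.¹³ The new point is that a single absorbing site per cell suffices, with the period and the range preserved.

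Let us consider the Hamiltonian

$$H=\sum_n\Omega_ns_n^z+2\sum_nI_n\left(s_n^xs_{n+1}^x+s_n^ys_{n+1}^y\right).\tag{1}$$

The fields Ω_n are independent Lorentzian variables with centres Ω_{0n} and widths Γ_n ≥ 0, and Ω_{0n}, Γ_n, I_n have period p. Up to a constant and a boundary term, the Jordan–Wigner transformation turns (1) into Σ h_{mn}c_m⁺c_n with a tridiagonal matrix h. We shall allow the more general matrices

$$h=h_0+\sum_\alpha\xi_\alpha V_\alpha .\tag{2}$$

Here h₀ is Hermitian, has period p, and has range r, meaning that (h₀)_{mn}=0 for |m−n|>r. The ξ_α are independent with density 1/[π(1+ξ²)]. Each V_α is positive semidefinite and acts on r+1 consecutive sites, and the family {V_α} has period p with finitely many members per cell.

We speak of *field disorder* if the V_α are the matrices Γ_n|n⟩⟨n|. Model (1) has r=1 and field disorder, and the model of Ref. 6 has r=1 and 2×2 blocks V_α. The case r>1 describes multi-spin couplings s⁺_m s^z_{m+1}⋯s^z_{n−1}s⁻_n, and also fermions on a strip.

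For Im z>0 the resolvent (z+h)⁻¹ is bounded and holomorphic in each ξ_α in the upper half-plane. Averaging therefore sets ξ_α=i, which replaces h by ĥ=h₀+iV with V=Σ_αV_α. Introduce the p×p Bloch matrix and the Floquet determinant

$$\hat h(k)_{mn}=\sum_l\hat h_{m+pl,\,n}\,e^{ilk},\qquad P(z,k)=\det\big(z+\hat h(k)\big).\tag{3}$$

Taking a long ring, one finds for the averaged density of states

$$\int\frac{\overline{\rho(E)}\,dE}{E+z}=\frac1{2\pi p}\int_0^{2\pi}\frac{\partial_zP(z,k)}{P(z,k)}\,dk .\tag{4}$$

Thus P fixes the entropy, specific heat, magnetization and susceptibility at every temperature and in every additional uniform field.

Write P=A+iB, where A and B are real for real z and k. The determinant has the following properties.

(i) $P=z^p+\sum_{b<p}\sum_a c_{ab}e^{iak}z^b$, with c_{ab}=0 unless p|a| ≤ r(p−b).

(ii) P(z,k)≠0 for Im z>0 and real k.

(iii) For field disorder, B contains only terms e^{iak}z^b with p|a| ≤ r(p−1−b).

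Indeed, a term of the determinant proportional to e^{iak}z^b consists of p−b hops. Each has length at most r, and their total displacement is pa. This gives (i). Every term of 2iB=det(z+h₀(k)+iV)−det(z+h₀(k)−iV) contains an entry of V. For field disorder that entry is a hop of length zero, which gives (iii). Finally, (ii) holds because V(k) is positive semidefinite.

Our main result is that there are no other restrictions.

**Theorem 1.** *Let p and r be coprime. Every P with properties (i) and (ii) is the Floquet determinant of a chain (2) of period p and range r with at most one Lorentzian variable per cell, whose matrix V_α has rank one. If P also has property (iii), this variable can be taken to be the field at a single site. If P is even in k, all matrices can be taken real.*

Consider first the case in which P has no zeros with Im z ≥ 0. The Hermite–Biehler theorem states that, for each real k, the polynomial A then has p simple real zeros x_j(k), and

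$$\frac BA=\sum_{j=1}^p\frac{\mu_j(k)}{z-x_j(k)}=\sum_{b\ge0}\frac{M_b(k)}{z^{b+1}},\qquad \mu_j>0,\qquad M_b=\sum_j\mu_jx_j^b,\tag{5}$$

where the series converges for large |z|. Let ℋ be the Hilbert space of functions f(x,k) on the curve A(x,k)=0, with scalar product

$$\langle f,g\rangle=\int_0^{2\pi}\frac{dk}{2\pi}\sum_j\mu_j(k)\,f^*(x_j,k)\,g(x_j,k).\tag{6}$$

Since p and r are coprime, each integer n has exactly one representation n=pa−rb with 0≤b<p. Put

$$f_n=e^{iak}x^b,\qquad n=pa-rb.\tag{7}$$

The p×p matrix M_{b+b'}(k) is continuous in k, and it is positive definite because the x_j are distinct. Its eigenvalues are therefore bounded above and away from zero. Moreover, every function on the p points x_j is a polynomial of degree less than p. Hence (c_n) ↦ Σc_nf_n is a bounded invertible map of ℓ²(ℤ) onto ℋ.

Let ℋ_n be the closed span of the f_m with m ≥ n. These spaces have zero intersection and dense union, and ℋ_{n+1} has codimension one in ℋ_n. Let e_n be the unit vector in ℋ_n that is orthogonal to ℋ_{n+1} and has ⟨e_n,f_n⟩>0. The e_n form an orthonormal basis, and they will be the sites of the new chain. From e^{ik}f_n=f_{n+p} one gets e^{ik}e_n=e_{n+p}.

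Next we show that multiplication by x maps ℋ_n into ℋ_{n−r}. If b<p−1 in (7), then xf_n=f_{n−r}. If b=p−1, then xf_n=e^{iak}x^p, and we eliminate x^p by means of A=0. Since A inherits property (i), this produces basis functions with indices

$$p(a+a')-rb'\ \ge\ pa-r(p-b')-rb'\ =\ n-r .$$

Consequently the matrix

$$(h_0)_{mn}=-\langle e_m,xe_n\rangle\tag{8}$$

vanishes for m<n−r. It is Hermitian, so it has range r. It has period p because x commutes with e^{ik}.

The random term is built from the constant function v=f₀=1. Since v∈ℋ₀, it has no components on the sites n<0. To locate its other components, note that

$$\langle v,f_n\rangle=\int_0^{2\pi}\frac{dk}{2\pi}\,e^{iak}M_b(k).\tag{9}$$

Call a term e^{iak}z^{−s} *allowed* if p|a| ≤ rs. Products of allowed terms are allowed. By (i), both z^{−p}A−1 and z^{−p}B are sums of allowed terms with s≥1. The expansion of B/A in powers of 1/z therefore contains only allowed terms. In other words, M_b contains only harmonics with p|a| ≤ r(b+1).

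It follows that (9) vanishes for n>r. Thus v is orthogonal to ℋ_{r+1} and lives on the sites 0,…,r. If (iii) holds, then z^{1−p}B also consists of allowed terms, and so does zB/A. In that case M_b contains only harmonics with p|a| ≤ rb, and (9) vanishes for n>0. The vector v then lives on the site 0 alone.

Take for the V_α the matrix |v⟩⟨v| and its translates by multiples of p. By Fourier's theorem their sum acts as (Vf)(x,k)=Σ_jμ_j(k)f(x_j,k). Because the e^{ilk}e_n are orthonormal, e₁,…,e_p form, for almost every k, an orthonormal basis of the functions on the points x_j(k). In this basis ĥ(k) represents the operator −x+i|v⟩⟨v|. Hence

$$\det\big(z+\hat h(k)\big)=\prod_j(z-x_j)\Big[1+i\sum_j\frac{\mu_j}{z-x_j}\Big]=A+iB=P .\tag{10}$$

If P is even in k, the antiunitary map f(x,k) ↦ f*(x,−k) commutes with x and fixes every f_n. It then fixes every e_n, so h₀ and v are real.

It remains to admit real zeros of P. For 0<ε≤1 the function P(z+iε,k) satisfies (i) and has no zeros with Im z ≥ 0. It differs from P only by terms with p|a| ≤ r(p−1−b), so (iii) is preserved, as is evenness. Apply the construction to it. The entries (8) are bounded by max|x_j|, and ‖v‖² is the mean over k of the coefficient of z^{p−1} in B. Both are bounded uniformly in ε. Only finitely many parameters are involved, so they converge along a sequence ε→0. The limit is the required chain, and Theorem 1 is proved.

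For r=1 the coprimality is automatic. In general one may first increase r to the next integer coprime to p. Thus every chain (2) has the same thermodynamics as a chain of the same period with at most one random variable per cell. For example, the Lloyd model on a uniform strip of width W has the density of states of a chain of range W+1 in which only every W-th site is random. For field disorder, the coefficient of z^{p−1} in B shows that the single random field has width Γ=Γ₁+…+Γ_p.

The reduction to one site can fail without coprimality. For p=r=2, two decoupled sublattices give P=(z+i+2cos k)(z+i+4cos k), so that B=2z+6cos k. In any chain with this P, the coefficients of ze^{ik} and e^{2ik} force the second-neighbour hoppings to be 1 and 2. One random site would then give B=2z+4cos k or B=2z+8cos k.

Let us now return to the spin chain (1), for which the family can be parametrized explicitly. We take p≥2, Γ>0 and I_n>0; the signs of the I_n can be removed by rotating spins about the z axis. Put K=I₁⋯I_p. Let D_{m,n}(z) be the determinant of z+ĥ on the sites m,…,n, with D_{m,m−1}=1. Expanding (3), one gets

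$$P=K\left[\Delta(z)-2(-1)^p\cos k\right],\qquad K\Delta=D_{1,p}-I_p^2D_{2,p-1}.\tag{11}$$

Theorem 1 says that a complex polynomial Δ of degree p with positive leading coefficient comes from a chain (1) if and only if it takes no value in [−2,2] for Im z>0.

In that half-plane write Δ=2cosh w, with Re w>0 and w=p ln z−ln K+o(1) at infinity. The right-hand side of (4) equals w′/p. Comparing derivatives and limits at i∞, we obtain

$$\mathrm{Im}\,w(z)=p\int\overline{\rho(E)}\,\arg(E+z)\,dE .$$

The function w is continuous up to the real axis. This gives the usual Floquet formulas for the density of states and for the ground-state magnetization in an additional uniform field Ω:

$$\overline{\rho(E)}=\frac1{\pi p}\left|\,\mathrm{Im}\,\frac{\Delta'(-E)}{\sqrt{\Delta(-E)^2-4}}\right|,\qquad \overline{m_z}(\Omega)=\frac{\mathrm{Im}\,w(\Omega)}{\pi p}-\frac12 .\tag{12}$$

Conversely, the density of states determines Δ once p is given. It determines Y=Ke^w, since it fixes w′ and Y∼z^p. The function KΔ=Y+K²/Y is a polynomial for only one value of K, because 1/Y is not a polynomial. The two leading coefficients of Δ then give K, Γ and the mean field Ω̄=(Ω_{01}+…+Ω_{0p})/p.

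By Theorem 1 we may assume that only the site 1 of each cell is random. Let J be the real tridiagonal matrix on the sites 2,…,p, and let Q(z)=det(z+J) have zeros z₁<…<z_{p−1}. Let u_j be the normalized eigenvector of J with eigenvalue −z_j. From (11),

$$\frac{K\Delta}{Q}=z+\Omega_{01}+i\Gamma-\sum_j\frac{I_1^2u_j(2)^2+I_p^2u_j(p)^2}{z-z_j}.$$

The corner element of (z+J)⁻¹ is ±I₂⋯I_{p−1}/Q. Its residues give |I₁u_j(2)·I_pu_j(p)|=K/|Q′(z_j)|. We may therefore define real numbers κ_j by

$$I_1^2u_j(2)^2=\frac{Ke^{\kappa_j}}{|Q'(z_j)|},\qquad I_p^2u_j(p)^2=\frac{Ke^{-\kappa_j}}{|Q'(z_j)|},\tag{13}$$

and obtain

$$\Delta(z)=\frac{Q(z)}K\left[z+\Omega_{01}+i\Gamma-\sum_{j=1}^{p-1}\frac{2K\cosh\kappa_j}{|Q'(z_j)|\,(z-z_j)}\right],\qquad \Omega_{01}=p\bar\Omega+\sum_jz_j .\tag{14}$$

We use here the classical inverse theorem for tridiagonal matrices.¹⁴ It states that any distinct real eigenvalues, together with any positive squared first eigenvector components of sum one, belong to exactly one real symmetric tridiagonal matrix with positive off-diagonal entries. Given arbitrary z_j, κ_j and K, summing the first equation (13) over j yields I₁. The inverse theorem then yields J, and K yields I_p. Thus the chains with one random site correspond one-to-one to the unconstrained data (z_j, κ_j, Γ, K, Ω̄), and Δ forgets only the signs of the κ_j.

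These parameters can be read off the magnetization curve. On the real axis Im Δ=ΓQ/K, so Δ is real only at the p−1 points z_j. On the other hand, Im w falls continuously and monotonically from πp to 0, and Δ is real whenever Im w is a multiple of π. Hence Im w(z_j)=π(p−j). By (14), Re w(z_j)=|κ_j|. Using w′=Δ′/(2 sinh w) and Im Δ′=ΓQ′/K, one finds

$$\overline{m_z}(z_j)=\frac12-\frac jp,\qquad \chi_j\equiv\left|\overline{m_z}'(z_j)\right|=\frac{\Gamma\,|Q'(z_j)|}{2\pi pK\sinh|\kappa_j|}.\tag{15}$$

If κ_j=0, then (w−w(z_j))²≈±Δ′(z_j)(z−z_j), and Δ′(z_j) is not real. The slope then diverges as |Ω−z_j|^{−1/2} on both sides of z_j. At all other real points Δ∉[−2,2], so w is analytic there. As |κ_j| runs over [0,∞), the slope χ_j takes each value in (0,∞] exactly once. We have proved the following.

**Theorem 2.** *Fix p≥2, Γ>0, K>0 and a real Ω̄. Choose any fields z₁<…<z_{p−1} and any slopes χ_j∈(0,∞]. The chains (1) of period p with these Γ, K, Ω̄ have exactly one ground-state magnetization curve that takes the value ½−j/p at z_j with absolute slope χ_j, for every j. All their curves arise in this way, and they are given by (12), (14) and (15).*

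*The curve is analytic except at the z_j with χ_j=∞, where the susceptibility has a two-sided inverse square-root divergence. If g of the χ_j are finite, the curve belongs to exactly 2^g chains in which only the site 1 of each cell is random.*

Let us turn to the consequences, beginning with p=2. Here

$$K\Delta=(z+\Omega_{01}+i\Gamma_1)(z+\Omega_{02}+i\Gamma_2)-I_1^2-I_2^2,$$

and (12) is the random-chain result of Ref. 4. Comparing coefficients, one checks directly that Δ is unchanged on passing to the chain with Γ₁′=Γ, Γ₂′=0 and

$$\Omega_{01}'=\frac{\Gamma_1\Omega_{01}+\Gamma_2\Omega_{02}}\Gamma,\qquad\Omega_{02}'=\frac{\Gamma_2\Omega_{01}+\Gamma_1\Omega_{02}}\Gamma,\qquad I_1'I_2'=I_1I_2,$$

$$(I_1'-I_2')^2=(I_1-I_2)^2+\Gamma_1\Gamma_2\left[1+\frac{(\Omega_{01}-\Omega_{02})^2}{\Gamma^2}\right].\tag{16}$$

The uniform and nonuniform disorders compared in Refs. 4 and 5 therefore lead to no essentially different thermodynamics once the other parameters are adjusted: the second family contains the first. In particular, take the uniform chain³ with coupling I and width Γ₀. It has the thermodynamics of the dimerized chain with couplings (I²+Γ₀²/4)^{1/2}±Γ₀/2 and widths 2Γ₀, 0. Theorem 1 supplies such a partner of every period p, with one field of width pΓ₀ per cell.

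Next we ask what the thermodynamics does reveal about the disorder. Let ε be the distance from the real axis of the set of zeros z of P(z,k), with k real. If every Γ_n is at least ε′, all zeros have Im z ≤ −ε′, so min Γ_n ≤ ε. Conversely, for 0≤ε′≤ε we may apply Theorem 1 to P(z−iε′,k) and then add ε′ to every width. Hence ε is exactly the largest value of min Γ_n compatible with the thermodynamics. When all χ_j are finite, ε is positive and there is a continuum of equivalent chains.

Singularities have the opposite effect. Suppose that s of the χ_j are infinite. At each such z_j we have Δ=±2, so (z_j+ĥ)u=0 has a nonzero Bloch solution with real k. Taking the imaginary part of ⟨u,(z_j+ĥ)u⟩ over a cell gives ΣΓ_n|u_n|²=0, so u vanishes on every random site. Since u cannot vanish on two neighbouring sites, it is an eigenvector of each segment between consecutive random sites.

Every such segment thus has at least s distinct eigenvalues, and any two random sites are at least s+1 apart. For s=p−1 only one site per cell can be random, and g=0. For s<p−1, Theorem 2 gives at least two chains that are not translates of each other. Therefore *the thermodynamics determines a chain of period p up to translation if and only if its ground-state susceptibility diverges at p−1 fields.*

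Finally, Theorem 2 shows how far the magnetization curve can be shaped by periodic nonuniformity. Take any continuous, strictly decreasing curve from ½ to −½, and choose for z_j the fields at which it equals ½−j/p. By monotonicity, the resulting chain reproduces the whole curve to within 1/p, whatever Γ, K and χ_j are chosen. A small χ_j gives a rounded plateau. An infinite χ_j gives a susceptibility that grows as T^{−1/2} on cooling in the field z_j.

To summarize, we have characterized the Floquet determinants, and hence the averaged densities of states, of periodic Lorentzian XX chains of every period and every range coprime to it. One random variable per cell always suffices. For nearest-neighbour chains in a random field, the densities of states form an explicit family with 2p+1 free parameters, and we have classified their singularities and decided when they determine the chain. The equivalences concern the averaged density of states and the quantities that follow from it. We make no such claim for local magnetizations or spin correlations.
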